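\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\large\bf The complex sine-Gordon flows\\[2mm]
as ergodic symmetries of the AKNS hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The negative flows of the AKNS hierarchy span a Borel loop algebra, begin with the complex sine-Gordon equation, and are known to be symmetries of the equations of the hierarchy. It is shown that they are also symmetries of the Gibbs states of its local Hamiltonians, up to an anomaly which is found in closed form. The Jacobian of a finite negative transformation is a power of the tau function.

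On the white noise state the lowest negative flows already act ergodically, so that the Borel algebra has no measurable invariants. Driven by a random boundary current, the complex sine-Gordon system preserves white noise exactly and relaxes to it. The results hold for the focusing AKNS hierarchy and for its analogue for every compact simple Lie algebra.
\end{abstract}

\bigskip

Relativistic soliton equations tend to reappear as symmetries of evolutionary hierarchies, the oldest example being the sine-Gordon and mKdV equations \cite{chodos}. Aratyn, Ferreira, Gomes and Zimerman \cite{AFGZ} showed that the complex sine-Gordon equation plays this role for the AKNS hierarchy. It is the lowest member of a non-abelian Borel loop algebra of ``negative'' symmetry flows. Later work placed positive and negative flows in a general dressing formalism \cite{AGNPZ,AGZ}, constructed tau functions for both \cite{AvdL}, and gave noncommutative extensions \cite{MHY}. For compact real forms the algebra integrates to a global group action. This was proved for rational loops by Terng and Uhlenbeck \cite{TU} and in general by Brander \cite{brander}. All these results concern individual, sufficiently smooth solutions. They do not say how the negative flows act on the ensembles defined by the Hamiltonians of the hierarchy, nor whether these flows leave any observable unchanged.

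This letter answers both questions for the compact real forms on a finite interval. We prove that each Gibbs state is quasi-invariant under the whole negative group, with an explicit density. We then find a random superposition of complex sine-Gordon flows under which the white noise state is exactly invariant. Finally we deduce that on this state the complex sine-Gordon flows have no non-constant invariants, and that the anomaly cannot be removed by reweighting the state. In the measurable sense the symmetry algebra of \cite{AFGZ} is thus as close to transitive as it can be.

Our method joins Birkhoff factorization to stochastic calculus, for which we refer to \cite{IW,DPZ}. The closest earlier results known to us are the following. White noise is invariant under the KdV flow \cite{QV,KMV}, and its behaviour under double commutation is used in \cite{mixing}. Toeplitz determinants govern the quasi-invariance of Pickrell's measures \cite{pickrell}, which belong to a different real form of the loop group. Soliton tau functions have been written as Gaussian integrals \cite{IT}. Our second result is a property of Burke type, in the spirit of \cite{OY}; Brownian data on light rays were studied for wave maps in \cite{BJ}. The proof of ergodicity uses Furstenberg's theory of random matrix products \cite{BQ} and the Phragm\'en--Lindel\"of argument familiar from Borg--Marchenko uniqueness \cite{bennewitz}.

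We work with a general compact algebra and return at the end to the variables of the AKNS and complex sine-Gordon equations.

\bigskip

Let $\kk$ be a compact simple Lie algebra with orthonormal basis $X_a$, normalized by
\begin{equation}\label{norm}
\ip XY=-\tr(\ad X\,\ad Y),\qquad\hbox{so that}\qquad \sum_a[X_a,[X_a,Y]]=-Y .
\end{equation}
Fix $0\neq E\in\kk$, put $\mm={\rm Im}(\ad E)$, and consider on $0\le x\le\ell$ the Lax operator
\begin{equation}\label{lax}
L=\pa_x+\la E+A,\qquad A(x)\in\mm .
\end{equation}
The focusing AKNS hierarchy has $\kk=su(2)$, $E=-i\sigma_3/2$ and $A=q\sigma_+-\bar q\sigma_-$. Our $\la$ differs from that of \cite{AFGZ} by a factor $i$.

Put $Z=iE$ and choose the positive roots so that $Z$ is dominant. Let $V$ be the irreducible representation whose highest weight is the sum of the fundamental weights of those simple roots which do not vanish on $Z$. Let $K\subset SU(V)$ be the connected group with Lie algebra $\kk$. The largest eigenvalue $z_0$ of $Z$ on $V$ is simple. We denote its unit eigenvector by $v_0$ and its distance to the next eigenvalue by $\kappa$. The stabilizer of the line $[v_0]$ in $K_{\mathbb C}$ is a parabolic subgroup $P$. Its Lie algebra $\pp$ is the sum of the eigenspaces of $\ad Z$ with non-negative eigenvalues, and $K\cap P$ is the centralizer of $E$. We write ${\cal F}=K[v_0]=K_{\mathbb C}[v_0]$. For AKNS, $V={\mathbb C}^2$ and ${\cal F}={\mathbb{CP}}^1$.

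Let $M(x,\la)$ solve $LM=0$ with $M(0,\la)=1$. The negative flow of \cite{AFGZ} attached to ${\cal X}\in\la^{-1}\kk[\la^{-1}]$ is
\begin{equation}\label{flows}
\delta M=(M{\cal X}M^{-1})_+M,\qquad \delta A=[E,(M{\cal X}M^{-1})_{-1}],
\end{equation}
where $(\ )_+$ keeps the non-negative powers of $\la$. For ${\cal X}=X/\la$ and $B=M|_{\la=0}$ it reads
\begin{equation}\label{csg}
\pa_tA=[E,BXB^{-1}],\qquad A=-\pa_xB\,B^{-1}.
\end{equation}
For $su(2)$ and $X=E$ this is the complex sine-Gordon equation in zero curvature form. Any other $X\ne0$ gives the same equation after a constant rotation of $B$ and a rescaling of $t$. For every $\kk$ we call (\ref{csg}) the complex sine-Gordon flows.

Since $A$ will be as rough as white noise, we take $B$ as the basic variable. Let $\cal P$ be the space of continuous paths $B:[0,\ell]\to K$ with $B(0)=1$. As in the gauge equivalence with the Heisenberg magnet \cite{ZT}, we set
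\begin{equation}\label{N}
S=B^{-1}EB,\qquad \pa_xN=-\la SN,\quad N(0,\la)=1,\qquad M=BN .
\end{equation}
This defines $M$ for every $B\in\cal P$. It is entire in $\la$, and
\begin{equation}\label{bound}
\|M^{\pm1}\|=\|N^{\pm1}\|\le e^{\ell\|Z\|\,|{\rm Im}\,\la|}.
\end{equation}

Let $\cal H$ be the group of loops $\phi:\{|\la|=1\}\to K_{\mathbb C}$ of Sobolev class $H^1$ with $\phi(\bar\la)^*\phi(\la)=1$. By Theorem 1 of \cite{brander}, every $\phi\in\cal H$ factorizes uniquely in $\cal H$ as $\phi_-\phi_+$, where $\phi_+$ is holomorphic inside the circle, $\phi_-$ is holomorphic outside, and $\phi_-(\infty)=1$. The factors are real analytic functions of $\phi$.

The negative group $\Gamma$ consists of those $g\in\cal H$ which are holomorphic for all $\la\neq0$ and equal to $1$ at infinity. It carries the topology of locally uniform convergence. For $g\in\Gamma$ we factorize
\[
N(x,\la)\,g(\la)=N_-N_+,\qquad N_-=\exp\sum_{j\ge1}\eta_j(x)\la^{-j}\quad\hbox{near }\la=\infty .
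\]
Here $N_-\in\Gamma$, $\eta_j\in\kk$, and $N_+$ is entire. The factors are $C^1$ in $x$ and depend only on the restriction of $B$ to $[0,x]$. By (\ref{bound}) and Montel's theorem all the loops $N(x,\cdot)$ lie in one compact subset of $\cal H$. Hence each $\eta_j$ is bounded uniformly in $x$, in $B$, and in $g$ from a compact set.

Differentiating the factorization gives
\begin{equation}\label{split}
N_-^{-1}\pa_xN_-=-(\la N_-^{-1}SN_-)_-,\qquad
\pa_xN_+N_+^{-1}=-\la S-[S,\eta_1].
\end{equation}
Put $C=N_+|_{\la=0}$ and $B^g=BC$. By the second equation, $C^{-1}N_+$ solves (\ref{N}) with $C^{-1}SC$ in place of $S$. So $M^g=BN_+$ is the matrix $M$ of the path $B^g$, and
\begin{equation}\label{action}
M\,g=G\,M^g,\qquad G=BN_-B^{-1}=\exp\sum_{j\ge1}\gamma_j\la^{-j}.
\end{equation}
Uniqueness of the factorization shows that $B\mapsto B^g$ is a right action of $\Gamma$ on $\cal P$ and that $G_{gg'}(B)=G_g(B)\,G_{g'}(B^g)$. The generators of this action are the flows (\ref{flows}). On smooth potentials it is the dressing action of \cite{TU,brander}. From (\ref{split}) we get
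\begin{equation}\label{gamma}
A^g=A+D,\quad D=[E,\gamma_1],\qquad
\pa_x\gamma_j=[\gamma_j,A]+P_j(\gamma_1,\dots,\gamma_{j+1}),
\end{equation}
with polynomials $P_j$. Suppose instead that $B$ solves the Stratonovich equation $dB=-(\circ\,dw)B$. Since $\gamma_j=B\eta_jB^{-1}$, the relations (\ref{gamma}) then hold with $\circ\,dw$ in place of $A\,dx$.

The tau function of the transformation, that is, the ratio of the tau functions of $A^g$ and $A$, is given by
\begin{equation}\label{tau}
\log\tau_g(x)=\int_0^x\ip E{\gamma_1}\,dx' .
\end{equation}

We next recall how the Hamiltonians of the positive flows transform. Take $A$ smooth, and let $\Theta=1+O(1/\la)$ be a formal series with $\Theta^{-1}L\Theta=\pa_x+\la E$. For $E'$ in the centre of ${\rm Ker}(\ad E)$ the resolvent $R=\Theta E'\Theta^{-1}$ is local in $A$, and the coefficients of $\ip ER$ are the Hamiltonian densities \cite{AGNPZ}. Since $L^g=G^{-1}LG$, we have $R^g=G^{-1}RG$. The matrix $\Xi=\pa_\la G\,G^{-1}$ obeys
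\[
\pa_x\Xi=-[\la E+A,\Xi]+GEG^{-1}-E,
\]
and therefore
\begin{equation}\label{cons}
\ip E{R^g}-\ip ER=\pa_x\ip\Xi R .
\end{equation}
In the formalism of \cite{AGNPZ} the coefficients of $\ip\Xi R$ are, up to sign, the derivatives of $\log\tau_g$ along the positive flows. The lowest case of (\ref{cons}) is
\begin{equation}\label{mass}
\tfrac12|A^g|^2-\tfrac12|A|^2=\pa_x\ip E{\gamma_1}=\pa_x^2\log\tau_g .
\end{equation}

Let $h$ be a real linear combination of Hamiltonian densities which, after addition of a total derivative, has the form
\begin{equation}\label{h}
h=\tfrac12\ip{A^{(n)}}{\Lambda A^{(n)}}+\ip U{A^{(n)}}+W .
\end{equation}
Here $n\ge0$, $\Lambda$ is a constant positive definite operator on $\mm$, and $U,W$ are polynomials in $A,\dots,A^{(n-1)}$, absent if $n=0$.

Such $h$ exist for every $n$. One can take minus the coefficient of $\la^{-2n-2}$ in $\ip ER$ with $E'=E$, plus any combination of lower densities. Its leading quadratic part is $(n+\frac12)|(\ad E)^{-n}A^{(n)}|^2$. Every other term contains at most $2n-1$ derivatives and is brought to the required form by partial integration. For AKNS, $n=0$ gives the mass and $n=1$ the energy of the nonlinear Schr\"odinger equation.

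By (\ref{cons}) there is a polynomial $\sigma$ in the $\gamma_j$ and the derivatives of $A$ such that
\begin{equation}\label{sigma}
h(A^g)-h(A)=\pa_x\sigma .
\end{equation}
Any finite set of these variables can be prescribed freely at $x=0$. So (\ref{sigma}) is an identity of polynomials, with $\pa_x\gamma_j$ given by (\ref{gamma}). Its left side has order at most $n$ in $A$, so $\sigma$ contains only $A,\dots,A^{(n-1)}$ and the $\gamma_j$.

The Gibbs state $\mu_h$, formally $\exp(-\int_0^\ell h\,dx)\,{\cal D}A$, is defined as follows. Let $w$ be Brownian motion in $\mm$ with covariance $\Lambda^{-1}$ and law $\mathbb W$, and put $A^{(n)}dx=dw$. Then
\begin{equation}\label{gibbs}
d\mu_h=e^{-I}\,dA(0)\cdots dA^{(n-1)}(0)\,d{\mathbb W},\qquad
I=\int_0^\ell\big(\ip U{\circ\,dw}+W\,dx\big).
\end{equation}
We regard $\mu_h$ as a $\sigma$-finite measure on $\cal P$. For $n=0$ it is the law of the solution of $dB=-(\circ\,dw)B$.

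\bigskip

Our first main result is the transformation law of these states.

\medskip\noindent
{\bf (I)} {\it For every $h$ as in (\ref{h}), every $g\in\Gamma$ and every measurable $F\ge0$,}
\begin{equation}\label{main}
\int F(B^g)\,\rho_g(B)\,d\mu_h=\int F\,d\mu_h,\qquad
\rho_g=\tau_g(\ell)^{-1/2}\,e^{\sigma(0)-\sigma(\ell)} .
\end{equation}

\noindent
The exponential is the boundary flux of the Hamiltonian, as one expects from (\ref{sigma}). The factor $\tau_g^{-1/2}$ is the Jacobian of the transformation. It is the same for all $h$.

To prove (I), note from (\ref{gamma}) that $D^{(j)}$ is a polynomial in the $\gamma$'s and in $A,\dots,A^{(j-1)}$. At $x=0$ we have $G=g$. The initial values $A(0),\dots,A^{(n-1)}(0)$ therefore undergo a triangular map with Jacobian one. For fixed initial values, $w$ undergoes the non-anticipating shift $w\mapsto w+\int_0^xD^{(n)}dx'$. By Girsanov's theorem the measure $\mu_0=e^{I}\mu_h$ satisfies
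\begin{equation}\label{girs}
\int F(B^g)\,{\cal E}\,d\mu_0=\int F\,d\mu_0,\qquad
\log{\cal E}=-\int_0^\ell\ip{\Lambda D^{(n)}}{dw+\tfrac12D^{(n)}dx},
\end{equation}
with an It\^o integral.

For $n=0$ the drift is bounded and the theorem applies directly. For $n\ge1$ we switch the drift off when $(A,\dots,A^{(n-1)})$ leaves a ball. The inverse map is the action of $g^{-1}$, which is also non-anticipating. Hence we obtain (\ref{girs}) with the left integral restricted to the paths which stay in the ball, and the right one restricted to their images. Monotone convergence removes the restrictions.

Now we pass to the Stratonovich integral. By (\ref{gamma}), $D^{(n+1)}$ equals $[E,[\gamma_1,A^{(n)}]]$ plus terms of lower order. So the martingale part of $dD^{(n)}$ is $[E,[\gamma_1,dw]]$. The operator $\ad E\,\ad\gamma_1$ has its image in $\mm$, and by (\ref{norm}) its trace on $\mm$ is $-\ip E{\gamma_1}$. In the quadratic covariation $\Lambda$ cancels against the covariance of $w$. Thus
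\begin{equation}\label{ito}
\int_0^\ell\ip{\Lambda D^{(n)}}{\circ\,dw}
=\int_0^\ell\ip{\Lambda D^{(n)}}{dw}-\tfrac12\log\tau_g(\ell).
\end{equation}
The identity (\ref{sigma}) is of first degree in $A^{(n)}$. The Stratonovich chain rule therefore gives
\[
\int_0^\ell\ip{\Lambda D^{(n)}}{\circ\,dw+\tfrac12D^{(n)}dx}+I(A^g)-I(A)=\sigma(\ell)-\sigma(0).
\]
Together with (\ref{ito}) this says that ${\cal E}\,e^{-I(A^g)}=\rho_g\,e^{-I(A)}$. Applying (\ref{girs}) to $Fe^{-I}$ proves (I).

\bigskip

From now on $\mu$ denotes the white noise state, with $h=\frac\beta2|A|^2$ and $\beta>0$. It is a probability measure. By (\ref{mass}),
\begin{equation}\label{rho}
\log\rho_g=-\tfrac12\log\tau_g(\ell)-\beta\,\big[\pa_x\log\tau_g\big]_0^\ell .
\end{equation}
This is defined and bounded on all of $\cal P$. Since $\gamma_1$ is additive under composition, $\rho_{gg'}(B)=\rho_g(B)\rho_{g'}(B^g)$.

In (\ref{csg}) the matrix $BXB^{-1}$ is a current, with value $X$ at $x=0$. We now let this value be a white noise in $t$ with mean $-\beta E$. For a standard Brownian motion $b$ in $\kk$, let $g_t[b]$ solve
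\begin{equation}\label{sde}
dg_t=\la^{-1}g_t\circ(db-\beta E\,dt),\qquad g_0=1 .
\end{equation}
For each circle $|\la|={\rm const}$ this is a linear equation with bounded coefficients in the Hilbert algebra of $H^1$ matrix loops holomorphic outside the circle. Hence $g_t\in\Gamma$, and It\^o's formula applies to the Birkhoff factors as functions of $g_t$.

Write $B_t=B^{g_t}$, and let $M$, $M_t$ and $G_t$ be the values of $M$, $M^{g_t}$ and $G$ at $x=\ell$. Then
\begin{equation}\label{square}
M\,g_t=G_t\,M_t .
\end{equation}
The loop $G_t$ records the current at $x=\ell$, just as $g_t$ records the current at $x=0$. Given $B$ we may equally well prescribe $G_t$ and find $g_t$ by factorizing $M^{-1}G_t$. This solves the Goursat problem with data on the light rays $t=0$ and $x=\ell$. The second main result describes the outgoing data.

\medskip\noindent
{\bf (II)} {\it Let $B$ have the law $\mu$, let $\hat b$ be an independent standard Brownian motion in $\kk$, and prescribe $G_t=g_t[\hat b]$. Then $g_t=g_t[b]$ for a standard Brownian motion $b$. For every $t$, the path $B_t$ has the law $\mu$ and is independent of $(b_s)_{s\le t}$.}

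\medskip
The proof rests on a quadratic identity for the complex sine-Gordon flows. Let $\delta_X$ be the derivative along $g=e^{sX/\la}$ at $s=0$, put $\delta_a=\delta_{X_a}$, and let $Y(x)=\int_0^xS\,dx'$. To first order $N_-=1+sX/\la$, so (\ref{split}) gives
\begin{equation}\label{first}
\delta_XB=-B[Y,X],\qquad \delta_XS=-[S,[Y,X]].
\end{equation}
By (\ref{rho}), the derivative of $\log\rho_g$ is $\ip JX$, where
\begin{equation}\label{J}
J=-\tfrac12Y(\ell)-\beta\,\big(S(\ell)-E\big).
\end{equation}
From (\ref{norm}) and (\ref{first}) we get $\sum_a\ip{X_a}{\delta_aS}=\ip SY$. Integration over $x$ gives $\sum_a\ip{X_a}{\delta_aY}=\frac12|Y|^2$. Using $|S|=|E|$, we find at $x=\ell$
\begin{align*}
\sum_a\delta_a\ip J{X_a}&=-\tfrac14|Y|^2-\beta\ip SY,\\
|J|^2&=\tfrac14|Y|^2+\beta\ip Y{S-E}-2\beta^2\ip{S-E}E .
\end{align*}
The sum of these two lines is the identity we need:
\begin{equation}\label{null}
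\sum_a\delta_a\ip J{X_a}+|J|^2=2\beta\ip JE .
\end{equation}

Start now from a probability $\mathbb P$ under which $B$ has the law $\mu$ and $b$, rather than $\hat b$, is an independent Brownian motion. Put $g_t=g_t[b]$, $\rho_t=\rho_{g_t}(B)$ and $J_t=J(B_t)$. By the cocycle property and It\^o's formula,
\[
\rho_t^{-1}d\rho_t=\ip{J_t}{db}
+\Big(\tfrac12\sum_a\delta_a\ip J{X_a}+\tfrac12|J|^2-\beta\ip JE\Big)(B_t)\,dt=\ip{J_t}{db}.
\]
Since $J$ is bounded, $\rho_t$ is a martingale.

The cocycle property of $G$ shows that $G_t$ solves (\ref{sde}) with $b$ replaced by the process $\hat b$ defined by
\[
d\hat b-\beta E\,dt=\Ad_{B_t(\ell)}\circ\,(db-\beta E\,dt).
\]
By (\ref{first}) and (\ref{norm}), $\sum_a\delta_a(BX_aB^{-1})=BYB^{-1}$. In It\^o form the last equation therefore reads
\begin{equation}\label{bhat}
d\hat b=\Ad_{B_t(\ell)}(db-J_t\,dt).
\end{equation}

Fix $t$ and let ${\mathbb Q}=\rho_t\,{\mathbb P}$. Under $\mathbb Q$ the path $B$ still has the law $\mu$. By (\ref{bhat}) and the theorems of Girsanov and L\'evy, $\hat b$ is a standard Brownian motion on $[0,t]$, independent of $B$. So $\mathbb Q$ describes the situation in (II) up to time $t$.

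On the other hand, we can apply (I) to $g=g_t[b]$ for each fixed $b$. This shows that under $\mathbb Q$ the pair $(B_t,b)$ has the law that $(B,b)$ has under $\mathbb P$. This proves (II).

\bigskip

The third main result says that the outgoing current carries away all information about the initial state.

\medskip\noindent
{\bf (III)} {\it In the setting of (II), $B$ is almost surely a function of $(b_t)_{t\ge0}$. As a consequence:

\noindent
(a) If the law of $B$ is replaced by any probability measure absolutely continuous with respect to $\mu$, then the law of $B_t$ tends to $\mu$ in total variation.

\noindent
(b) If $F$ is measurable and, for each $X\in\kk$, $F(B^g)=F(B)$ holds $\mu$-almost everywhere with $g=e^{X/\la}$, then $F$ is constant $\mu$-almost everywhere.

\noindent
(c) No non-zero $\sigma$-finite $\Gamma$-invariant measure is absolutely continuous with respect to $\mu$.}

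\medskip
The first assertion is proved in four steps. We begin by extracting a spectral quantity from $b$. Fix $\la=iy$ with $y>0$. At integer times $G_j(iy)$ is a product of independent, identically distributed matrices. By the support theorem, the support of their law contains $\exp(i\kk)$, so it generates $K_{\mathbb C}$. This group is connected and irreducible on $V$, hence strongly irreducible. It contains the matrix $e^Z$, whose largest eigenvalue is simple.

Furstenberg's theorem (\cite{BQ}, Lemma 4.6 and Proposition 4.7) then gives the following. There is a unique stationary probability measure $\nu_y$ on the projective space of $V$, and it gives no mass to hyperplanes. Almost surely, all limit points of $G_j/\|G_j\|$ have rank one and a common image $\xi(y)$, whose law is $\nu_y$.

By uniqueness, $\nu_y$ is carried by $\cal F$ and is stationary at all real times. By (\ref{bound}), the matrices $M_j(iy)^{\pm1}$ stay bounded. Hence (\ref{square}) shows that the limit points of $g_j/\|g_j\|$ have the image $M^{-1}\xi(y)$. Consequently
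\begin{equation}\label{weyl}
\hbox{the line }M(\ell,iy)^{-1}\xi(y)\hbox{ is almost surely a function of }b.
\end{equation}

In the second step we show that $\xi(y)\to[v_0]$ in probability as $y\to\infty$. Put $Z_a=iX_a$, and let $\pa_H$ denote the derivative along $v\mapsto e^{sH}v$. By (\ref{sde}), stationarity means that every smooth function $\psi$ on $\cal F$ satisfies
\begin{equation}\label{stat}
\int\Big(\tfrac12\sum_a\pa_{Z_a}^2\psi+\beta y\,\pa_Z\psi\Big)d\nu_y=0 .
\end{equation}
Take $\psi=\log(Q(v)/|v|^2)$ with the Hermitian form $Q(v)=|(v_0,v)|^2+\epsilon|v|^2$, $\epsilon>0$. Differentiating twice and using $|Q(v,Hv)|^2\le Q(v)Q(Hv)$ gives
\[
\pa_H^2\log Q(v)\ \ge\ 2\,{\rm Re}\Big(\frac{Q(v,H^2v)}{Q(v)}-\frac{Q(v,Hv)^2}{Q(v)^2}\Big).
\]
The Casimir operator $\sum_aZ_a^2$ is a scalar. Also, $\sum_aZ_av\otimes Z_av$ is a fixed multiple of $v\otimes v$. This holds for the highest weight vector $v_0$, and hence for all $[v]\in\cal F$. Since $\pa_H^2\log|v|^2$ is bounded, we get $\sum_a\pa_{Z_a}^2\psi\ge-c$ with $c$ independent of $\epsilon$.

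For $|v|=1$ and $\alpha=|(v_0,v)|^2$ we also have
\[
\pa_Z\psi=\frac{2\alpha}{\alpha+\epsilon}\big(z_0-(v,Zv)\big)\ \ge\ \frac{2\kappa\,\alpha(1-\alpha)}{\alpha+\epsilon}.
\]
We insert these bounds into (\ref{stat}) and let $\epsilon\to0$, using $\nu_y(\alpha=0)=0$. The result is $\int(1-\alpha)\,d\nu_y\le c/(4\kappa\beta y)$, which proves the claim.

The third step is deterministic. Fix $B\in\cal P$ and $\epsilon>0$. Let $\xi\in\cal F$, and choose $u_0\in K$ with $u_0[v_0]=M(\ell,iy)^{-1}\xi$. We claim that if $y$ is large enough and $\xi$ is close enough to $[v_0]$, then for all $x$
\begin{equation}\label{wkb}
N(x,iy)\,u_0=H(x)\,e^{-yxZ},\qquad \|H(x)^{\pm1}\|\le e^{\epsilon y}.
\end{equation}

Consider the line $N(x,iy)u_0[v_0]$. It evolves by $\pa_xv=-y\,(iS)v$, and the Hermitian matrix $iS(x)$ has the top eigenline $B(x)^{-1}[v_0]$. At $x=\ell$ our line equals $B(\ell)^{-1}\xi$, so there the two lines are close.

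For small $\delta>0$, cut $[0,\ell]$ into finitely many intervals on which $B$ and $S$ vary by at most $\delta$. On one such interval, let $r$ be the tangent of the angle between our line and the top eigenline at the right endpoint. As long as $r\le1$,
\[
-\pa_xr\le y\,(-\kappa r+3\delta).
\]
As $x$ decreases, $r$ therefore never exceeds the larger of its initial value and $3\delta/\kappa$. For large $y$ it ends below $4\delta/\kappa$. Passing to the next interval changes $r$ by $O(\delta)$. So the two lines stay within $O(\delta)$ of each other on all of $[0,\ell]$, with a constant independent of the partition.

Over the reals, $\kk_{\mathbb C}=\mm\oplus\pp$. We can thus write $Nu_0=up$ with $u\in K$ and $p\in P$, by solving
\[
u^{-1}\pa_xu+\pa_xp\,p^{-1}=-y\,u^{-1}(iS)u,\qquad u^{-1}\pa_xu\in\mm,\quad u(0)=u_0,\quad p(0)=1 .
\]
We have just shown that $Bu[v_0]$ is within $O(\delta)$ of $[v_0]$. So $Bu$ is within $O(\delta)$ of the centralizer of $E$, and
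\[
\pa_xp\,p^{-1}=-y\,(Z+\omega),\qquad \omega\in\pp,\quad \omega=O(\delta).
\]
Fix $x_1$. For $x\le x_1$ the matrix $\pi(x)=e^{-y(x_1-x)Z}p(x)$ satisfies
\[
\pa_x\pi\,\pi^{-1}=-y\,e^{-y(x_1-x)\ad Z}\omega=O(\delta y),
\]
because $\ad Z\ge0$ on $\pp$. Since $\pi(0)=e^{-yx_1Z}$ and $\pi(x_1)=p(x_1)$, this gives (\ref{wkb}) for small $\delta$.

In the last step we take two copies $(B,\hat b)$ and $(B',\hat b')$ which have the same $b$ and are conditionally independent given $b$. For fixed $x$ put
\[
T(\la)=N'(x,\la)N(x,\la)^{-1},\qquad \phi(\la)={\mathbb E}\log\|T(\la)\| .
\]
The function $\phi$ is continuous and subharmonic. From $\det T=1$ and (\ref{bound}) we have
\[
0\le\log\|T\|\le2\ell\|Z\|\,|{\rm Im}\,\la| .
\]
By (\ref{weyl}), the same $u_0$ can be used in (\ref{wkb}) for both copies, so $T(iy)=H'H^{-1}$. By the second and third steps, $y^{-1}\log\|T(iy)\|\to0$ in probability. Bounded convergence gives $\phi(iy)=o(y)$.

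For $\epsilon>0$ the function $\phi-\epsilon\,{\rm Im}\,\la$ grows at most linearly. It vanishes on the real axis and is bounded above on the positive imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded above in both upper quadrants, and hence non-positive in the upper half-plane. So $\phi=0$ there.

Almost surely, then, $\|T\|=\det T=1$ in the upper half-plane, so $T$ is unitary there. Being holomorphic, it is constant and equal to $T(0)=1$. The term of first order in $\la$ gives $Y'(x)=Y(x)$. Taking all rational $x$ we obtain $S'=S$ almost surely. Thus $S$ is a function of $b$.

Finally, $dS=[S,B^{-1}\circ dB]$, and $B^{-1}\circ dB$ takes values in $[S,\kk]$, where $\ad S$ is invertible. So $B$ solves a stochastic equation with smooth coefficients driven by $S$, and is a function of $S$. This proves the first assertion of (III).

We turn to the consequences. For (a), let the initial law be $f\mu$. The density of the law of $B_t$ with respect to $\mu$ is ${\mathbb E}[f(B)\,|\,B_t]$, computed in the setting of (II). The variable $f_t={\mathbb E}[f(B)\,|\,b_s,\,s\le t]$ has mean one and, by (II), is independent of $B_t$. Hence
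\[
\big\|{\mathbb E}[f(B)\,|\,B_t]-1\big\|_{L^1}\le\|f(B)-f_t\|_{L^1}.
\]
The right side tends to zero by martingale convergence, because $B$ is a function of $b$.

For (b) we may take $F$ bounded. By (I), the law of $B^g$ has the density $\rho_{g^{-1}}$, which is uniformly bounded for $g$ in a compact set. Approximating $F$ by continuous functions, we see that $g\mapsto F(B^g)$ is continuous into $L^1(\mu)$. So the elements of $\Gamma$ which preserve $F$ form a closed subgroup.

Polygonal approximation of $b$ turns $g_t[b]$ into a product of exponentials $e^{X/\la}$. These products converge in probability for each $\la$ by the Wong--Zakai theorem, and their second moments are bounded uniformly on circles. By Cauchy's formula they converge in probability in $\Gamma$. Hence $g_t[b]$ almost surely preserves $F$.

By Fubini's theorem, $F(B_t)=F(B)$ almost surely under $\mathbb P$, and so also under $\mathbb Q$. By (II), $F(B)$ is then independent of $(b_s)_{s\le t}$ for every $t$, and thus of $b$. Since it is also a function of $b$, it is constant.

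For (c), suppose that $f\mu\ne0$ is invariant. By (I), $f(B)=f(B^g)\rho_g(B)$ almost everywhere for each $g$. By (b), $f>0$ almost everywhere. As above, Fubini's theorem gives $\rho_t=f(B)/f(B_t)$ in the setting of (II). Both $B$ and $B_t$ have the law $\mu$, so the family $\log\rho_t$ is tight. On the other hand,
\[
\log\rho_t=\int_0^t\ip{J_s}{db-J_s\,ds}+\tfrac12\int_0^t|J_s|^2ds .
\]
The first term is a martingale under $\mathbb Q$ and is $O(\sqrt t)$ in $L^2$. The second is at most a constant times $t$, and its mean is $\frac t2\int|J|^2d\mu$. The last integral is positive, since $J$ is continuous and equals $-\ell E/2$ at the path $B\equiv1$, which lies in the support of $\mu$. So $\log\rho_t$ exceeds a positive multiple of $t$ with probability bounded away from zero. This contradicts tightness and completes the proof of (III).

\bigskip

Let us write out the anomaly for the AKNS hierarchy. There $\ip XY=-4\tr XY$ and $|A|^2=8|q|^2$. By (\ref{mass}), $\tau_g=\hat\tau_g^{\,4}$, where $\hat\tau_g$ has the usual normalization $\pa_x^2\log\hat\tau_g=|q^g|^2-|q|^2$. The Jacobian is therefore $\hat\tau_g^{-2}$.

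For the complex sine-Gordon flow itself, $g=e^{tE/\la}$, the field of \cite{AFGZ} is $u=B_{12}$, and
\[
\pa_t\pa_x\log\tau_g=\ip E{BEB^{-1}}=2\,(1-2|u|^2).
\]
For the state $\exp(-\theta\int|q|^2dx)$, with $\theta=4\beta$, formula (\ref{rho}) becomes
\begin{equation}
\rho_g=\exp\Big(-\int_0^t\!\!\int_0^\ell(1-2|u|^2)\,dx\,ds+\theta\int_0^t|u(\ell,s)|^2ds\Big).
\end{equation}
The logarithm of the Jacobian is thus, up to constants, the space-time integral of the complex sine-Gordon potential $|u|^2$.

For general $\kk$ the Killing form is $2h^\vee$ times the basic invariant form, where $h^\vee$ is the dual Coxeter number. In the basic normalization the Jacobian is $\hat\tau_g^{-h^\vee}$. This includes the vector nonlinear Schr\"odinger hierarchies among the $sl(N)$ constrained KP models, for which the exponent is $-N$.

\bigskip

{\it Outlook}. The negative Borel group acts on the Gibbs states (\ref{gibbs}) with a Jacobian given by the tau function, and on white noise it acts ergodically. We have not proved ergodicity for the states with $n\ge1$, for which we know no analogue of (\ref{null}). Statement (III)(a) does not cover a single smooth initial potential, whose law is singular with respect to $\mu$. It would be interesting to know whether such a potential also relaxes to white noise in a weaker topology. Compactness of $\kk$ was essential throughout. For the defocusing and split real forms the factorization is not global \cite{brander}, and a transformation law would have to take the zeros of the tau function into account.

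\end{document}
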